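\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=25pt,label={(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sP}{\mathsf P}
\newcommand{\sF}{\mathsf F}
\newcommand{\sI}{\mathsf I}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introinner}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theintroinner{#1}\introinner}{\endintroinner}
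\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universality of the realization problem]{Universality of the realization problem\\for jets of Poisson structures and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order jet along a Poisson submanifold is realized by a Poisson structure whenever its conormal bundle admits an infinitesimal multiplicative connection, and a single cohomology class decides whether such a connection exists. One may hope for a comparable criterion for realizability itself. We prove that this problem is instead universal: it contains the local solvability problem for every system of polynomial partial differential equations with integer coefficients. We deduce this from a theorem on 2-jets at a point, which is stable under $C^2$-small perturbations. It says that a suitable 2-jet forces the zeros of a Poisson structure to form a manifold, along which the isotropy Lie algebras trace out a solution of the given system. Consequently, there are formal Poisson structures and formal Lie algebroids which are not Taylor series of smooth ones, and no algorithm decides whether a jet is realizable. On every manifold of large dimension, the space of smooth Poisson structures is not locally connected, and the analytic ones are not dense in it.
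\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A submanifold $S$ of a Poisson manifold $(M,\pi)$ is called a \emph{Poisson submanifold} if $\pi$ is tangent to it. Zeros of $\pi$ and symplectic leaves are the basic examples, and the local theory usually starts by approximating $\pi$ along such a submanifold \cite{weinstein,vorobjev}. The first-order approximation is Lie-theoretic. It makes $A=T^*M|_S$ into a Lie algebroid, in which the conormal bundle $\fk$ is a \emph{bundle of ideals}:
\begin{equation}\label{eq:ses}
0\longrightarrow\fk\longrightarrow A\longrightarrow T^*S\longrightarrow0 .
\end{equation}
First-order jets can be defined without reference to an ambient Poisson structure, and the \emph{realization problem} asks which of them come from one. They all do when $S$ is a point or a symplectic leaf \cite{vorobjev}. Fernandes and M\u{a}rcu\c{t} \cite{submanifolds} observed that this fails in general, and they constructed a realization from any \emph{infinitesimal multiplicative} (IM) \emph{connection} for $\fk$. This application motivated their theory of multiplicative Ehresmann connections \cite{mec}, a notion that originates in \cite{gerbes}. Grad \cite[\S5.1]{grad} then showed that an IM connection exists precisely when a class in the horizontal Weil cohomology vanishes. Together, these results say that
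\[
\mathrm{obs}=0\ \text{ in }H^{2,1}(A;\fk)^{\mathrm{Hor}}\quad\Longrightarrow\quad\text{the jet is realizable.}
\]

This paper is concerned with what happens when no connection is available. One would like an effective test for realizability. Failing that, one would at least like to know that the problem is a formal one. The latter is true for systems of analytic equations, whose formal solutions can be approximated by convergent ones \cite{artin} and are Taylor series of smooth ones \cite{tougeron}. The Jacobi identity is a differential equation, but it has a very large symmetry group, and its solutions of constant rank have no local invariants. Our first result shows that it is nevertheless as hard to solve as any other. By a \emph{polynomial system} we mean a finite system of partial differential equations, of any order, given by polynomials with integer coefficients.

\begin{introthm}{\ref{thm:first}}
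For every polynomial system, there is a polynomial first-order jet along a hyperplane $S\subset\R^d$ which is realized near the origin by a smooth Poisson structure if and only if the system has a smooth solution near the origin. The same equivalence holds in the analytic and Nash categories.
\end{introthm}

Behind this lies a rigidity phenomenon at a single point. To state it, we attach to the system an explicit differential operator $u\mapsto\pi^u$. It turns a function $u$ into a bivector field on an open subset of $\R^d$, and it turns solutions into Poisson structures dual to Lie algebroids (Theorem \ref{thm:model}). Our main theorem is a converse that applies to \emph{all} nearby Poisson structures.

\begin{introthm}{\ref{thm:main}}
Let $u$ be a smooth function near the origin, not assumed to be a solution. Let $\pi$ be a Poisson structure of class $C^2$ which has the same 2-jet at $0$ as $\pi^u$, or which is sufficiently $C^2$-close to $\pi^u$. Then the zeros of $\pi$ near $0$ form a manifold, and a fixed function of the isotropy Lie algebra maps this manifold onto the prolonged graph of a solution $u_\pi$, defined near the origin. If $\pi$ is smooth, analytic or Nash, then so is $u_\pi$, and if $\pi=\pi^u$, then $u_\pi=u$.
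\end{introthm}

The order two cannot be lowered, since every Lie algebra is the linear part of a Poisson structure. Applying the theorem to particular equations, we obtain the following.
\begin{enumerate}
\item Borel's lemma fails for Poisson structures and for Lie algebroids: there is a formal one whose 2-jet is not even realized in class $C^2$. Other 2-jets separate finite differentiability from smoothness, smoothness from analyticity, and analyticity from algebraicity (Theorem \ref{thm:classes}).
\item On every manifold of large dimension, some smooth Poisson structures cannot be approximated by analytic ones, some finitely differentiable ones cannot be smoothed, and the space of smooth Poisson structures is not locally connected (Theorem \ref{thm:global}).
\item Realizability is algorithmically undecidable, both for 2-jets at a point and for first-order jets along a hyperplane (Theorem \ref{thm:undecidable}).
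\end{enumerate}
The dimensions produced by the construction are large, and we make no claim about low dimensions.

The closest earlier results known to us are the non-realizable jet in \cite{submanifolds} and the stability theorems for zeros of Poisson structures in \cite{stability,dufour_wade}. Universality theorems for \emph{algebraic} equations go back to Mn\"ev \cite{mnev}; see also \cite{vakil}. We borrow from them the use of von Staudt's constructions. We also use the description of Griffiths transversality by the Rees construction \cite{simpson}, the way Denef and Lipshitz turn Diophantine equations into differential ones \cite{denef_lipshitz}, and a cut-off of the kind used by Cavalcanti and M\u{a}rcu\c{t} \cite{compact}. The main new point is that the information encoded in $\pi^u$ cannot be destroyed by changing terms of higher order, although such changes could a priori remove almost all the zeros of $\pi^u$.

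\subsubsection*{Outline of the paper}
In \S\ref{sec:incidence}, we rewrite a polynomial system as a list of incidences between moving subspaces of a vector space, together with one tangency condition. In \S\ref{sec:model}, these subspaces are used to degenerate a trivial bundle of ideals along a hypersurface, which produces the operator $u\mapsto\pi^u$.

The main theorem is proved in \S\ref{sec:rigidity}. The argument is pointwise, and uses only the Jacobi identity and its first two derivatives. We first show that the zeros persist (Proposition \ref{prop:zeros}), and then that their isotropy Lie algebras obey the system (Proposition \ref{prop:equation}). The consequences for the realization problem are drawn in \S\ref{sec:applications}.

\section*{Preliminaries}

A \emph{Poisson structure} is a bivector field $\pi$ whose bracket $\{f,g\}=\pi(\dd f,\dd g)$ satisfies the Jacobi identity. Its coefficients may be of class $C^r$ with $r\geq2$, smooth, real analytic, \emph{Nash} (that is, analytic and algebraic), or formal power series. At a zero $w$, the formula $[\dd_wf,\dd_wg]=\dd_w\{f,g\}$ defines the \emph{isotropy Lie algebra}.

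We identify a Lie algebroid with the fibrewise linear Poisson structure on its dual bundle. Its \emph{2-jet} at a point of the base means the 2-jet of this Poisson structure at the origin of the fibre. In a local frame, it consists of the 2-jet of the anchor and the 1-jet of the structure functions.

Let $I_S$ be the vanishing ideal of a closed submanifold $S\subset M$. Following \cite{submanifolds}, a \emph{first-order jet} along $S$ is the class modulo $I_S^2$ of a bivector field $\pi$ which is tangent to $S$ and satisfies $[\pi,\pi]\equiv0$ modulo $I_S^2$. It determines an extension \eqref{eq:ses}. A \emph{realization} is a Poisson structure in this class.

\section{Differential equations as incidence conditions}\label{sec:incidence}

\subsection{Polynomial systems}
We consider vector-valued functions $u$ of $\sigma=(x,t)\in\R^n\times\R^l$, where $n\geq1$ and $l\geq0$. The variables $t$ are parameters, and no derivatives are taken with respect to them. Fix an order $k\geq1$, and write
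\[
j^ku=\big(x,t,(\partial_x^Iu)_{|I|\leq k}\big).
\]
This map takes values in a space $\R^m$, $m\geq3$, with coordinates $z=(x,t,(u_I)_{|I|\leq k})$.

\begin{definition}
A \emph{polynomial system} is an equation $F(j^ku)=0$, where $F=(F_j)_j$ is a finite family in $\Z[z]$. The \emph{Cartan distribution} $\DD$ on $\R^m$ is spanned by the vector fields
\begin{equation}\label{eq:cartan}
\partial_{x_i}+\sum_{|I|<k}u_{I+i}\cdot\partial_{u_I}\quad(1\leq i\leq n),\qquad\text{and the components of }\partial_{u_I}\quad(|I|=k).
\end{equation}
A map $z(\sigma)$ with values in $\R^m$ is \emph{horizontal} if $\partial_{x_i}z\in\DD_z$ for all $i$.
\end{definition}

Every map $j^ku$ is horizontal. The vector fields \eqref{eq:cartan} are pointwise independent, their components lie in $\Z[z]$, and each of them has a component identically equal to $1$.

\subsection{Configurations of points and flats}
Put $U=\R\oplus\R^m$, with coordinates $X_0,\dots,X_m$. Nonzero subspaces of $U$ will be called \emph{flats}, and one-dimensional ones \emph{points}. We write $[f]=\R(1,f)$ and $[f]_\infty=\R(0,f)$. The \emph{frame} consists of the $m+2$ points
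\[
[0],\quad[e_1+\dots+e_m],\quad[e_1]_\infty,\ \dots,\ [e_m]_\infty .
\]
Any $m+2$ points close to these are carried to them by a linear automorphism of $U$, which is unique up to a scalar. The following is a form of von Staudt's classical construction.

\begin{proposition}\label{prop:staudt}
For every polynomial system, there are finitely many points $P_a(z)$, $a\in\sP$, and flats $G_b(z)$, $b\in\sF$, depending on $z\in\R^m$, and a set of incidences $\sI\subset\sP\times\sF$, with the following properties.
\begin{enumerate}
\item Each point and each flat is spanned by some of the columns of a matrix in $\mathrm{GL}_{m+1}(\Z[z])$.
\item The points include the frame, the point $P_\bullet(z)=[z]$, and the points $[v(z)]_\infty$ for $v$ in \eqref{eq:cartan}. We denote the set of indices of the latter by $\sD\subset\sP$.
\item For each $j$, one pair $(a,b)\in\sI$ has $P_a(z)=[F_j(z)e_1]$ and $G_b(z)=\{X_1=0\}$. All the other pairs satisfy $P_a(z)\subset G_b(z)$ for every $z$.
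\item Let $Q_a$ be points and $Q_b$ flats, with $\dim Q_b=\dim G_b$ and $Q_a\subset Q_b$ for all $(a,b)\in\sI$. Suppose that $Q_a=P_a$ on the frame and $Q_\bullet=[z]$. Then $Q_a=P_a(z)$ for all $a$, and $F(z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Below, $f$ and $g$ denote elements of $\Z[z]^m$, where $g$ has a component identically equal to $1$. Starting from the frame and $[z]$, we allow ourselves to adjoin:
\begin{itemize}
\item the hyperplane $\{X_0=0\}$, spanned by the points $[e_j]_\infty$;
\item the hyperplane $\{X_i=f_iX_0\}$, spanned by an earlier point $[f]$ and the points $[e_j]_\infty$, $j\neq i$;
\item the span of two earlier points of the form $[f],[g]_\infty$ or $[0],[g]$;
\item a point $[f]$ or $[g]_\infty$ which, for every $z$, is the intersection of some earlier flats.
\end{itemize}
At each step, we record in $\sI$ the incidences between the new subspace and those that define it. Property (i) holds for each of these subspaces, as one sees by completing the evident basis with standard basis vectors. Moreover, each new subspace is the only one of its dimension that satisfies the incidences just recorded. By induction, $Q_a=P_a(z)$ and $Q_b=G_b(z)$ in the situation of (iv).

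It remains to reach the points named in (ii) and (iii), since adding the incidences of (iii) then gives $F(z)=0$ in (iv). If $[g]$ can be reached, then so can $[g]_\infty=([0]+[g])\cap\{X_0=0\}$. Let $K_i$ be the set of $i$-th components of those $f$ for which $[f]$ can be reached, so that $0,1,z_i\in K_i$. Intersecting $m$ hyperplanes, we reach every $[f]$ with $f\in K_1\times\dots\times K_m$.

Now let $i\neq j$, $\alpha,\beta\in K_j$ and $\gamma\in K_i$. The span of $[\alpha e_j]$ and $[e_i+\beta e_j]_\infty$ meets $\{X_i=\gamma X_0\}$ in the point $[\gamma e_i+(\alpha+\beta\gamma)e_j]$, so $\alpha+\beta\gamma\in K_j$. Hence the sets $K_i$ all coincide, and they are closed under sums and products. The span of $[e_j]$ and $[e_i+e_j]_\infty$ meets $\{X_j=0\}$ in $[-e_i]$, so they also contain $-1$. Therefore $K_i=\Z[z]$.
\end{proof}

Horizontality has a description of the same kind. If we put
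\begin{equation}\label{eq:H}
H(z)=[z]\oplus(0\oplus\DD_z)=P_\bullet(z)+\sum_{a\in\sD}P_a(z),
\end{equation}
then $\dot z\in\DD_z$ is equivalent to $(0,\dot z)\in H(z)$.

\section{Lie algebroids associated to solutions}\label{sec:model}

From now on, we fix a polynomial system and a configuration as in Proposition \ref{prop:staudt}.

\begin{theorem}\label{thm:model}
Let $d$ be sufficiently large. To every horizontal $C^3$ map $z$ on an open set $\Sigma\subset\R^{n+l}$, one can assign a bivector field $\pi^z$ on $\Sigma\times\R^{d-n-l}$ such that:
\begin{enumerate}
\item The coefficients of $\pi^z$ are polynomials in $z$, $\partial_xz$ and the coordinates of $\R^{d-n-l}$. These polynomials have integer coefficients and can be computed from the system.
\item If $F(z)=0$, then $\pi^z$ is a Poisson structure, dual to a Lie algebroid over $\Sigma\times\R$.
\end{enumerate}
The same holds for formal power series $z$.
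\end{theorem}

For a function $u$ of class $C^{k+3}$, we abbreviate $\pi^u=\pi^{j^ku}$.

\subsection{A nilpotent Lie algebra with a moving filtration}
Consider the directed graph with vertex set $\sP\sqcup\sF\sqcup\{\diamond,*\}$ and the following arrows, each of which is given a \emph{level}:
\begin{itemize}
\item $a\to b$ for $(a,b)\in\sI$, and $\bullet\to\diamond$, of level $0$;
\item $a\to\diamond$ for $a\in\sD$, of level $1$;
\item $c\to*$ for every vertex $c\neq*$, of level $0$.
\end{itemize}
Take a copy $U_c$ of $U$ for each vertex. For an arrow $c\to c'$, let $N_{c'c}$ be the endomorphism of $\bigoplus_cU_c$ that maps $U_c$ identically to $U_{c'}$ and kills the other summands. The only nonzero commutators among these are $[N_{*c},N_{ca}]=N_{*a}$, so we obtain a Lie algebra
\[
\fn=\operatorname{span}\{N_{c'c}\}\ltimes\bigoplus_cU_c .
\]
Assign the numbers $\lambda_c=10,10^2,10^3,\dots$ to the vertices, first to those in $\sP$, then to those in $\sF$, then to $\diamond$, and last to $*$. Give $U_c$ the \emph{label} $\lambda_c$, and $N_{c'c}$ the label $\lambda_{c'}-\lambda_c$. The labels are positive and pairwise distinct, and they define a grading of $\fn$.

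Each $U_c$ carries a flag $U_c^0\subset U_c^1\subset U_c^2=U$, depending on $z$, given by the table below.
\[
\begin{array}{c|c|c|c|c|c}
c&a\text{ in the frame}&\bullet\text{ or }\diamond&\text{other }a\in\sP&b\in\sF&*\\\hline
U_c^0&P_a&[z]&P_a(z)&G_b(z)&U\\
U_c^1&P_a&H(z)&U&U&U
\end{array}
\]
Choose a basis of $U_c$, given by a matrix in $\mathrm{GL}_{m+1}(\Z[z])$, and give each of its vectors a level in $\{0,1,2\}$, so that $U_c^j$ is spanned by the vectors of level at most $j$. This is possible by Proposition \ref{prop:staudt} (i) and the triangular form of \eqref{eq:cartan}. For $U_*$ we take the standard basis. Together with the elements $N_{c'c}$, these vectors form a basis $\zeta_A(z)$ of $\fn$, with labels $\lambda_A$ and levels $\ell_A$. To increase $d$ at will, we may add to $\fn$ an abelian direct summand, with a constant basis of level $0$ and label $10\lambda_*$.

\subsection{The bivector field}
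Let $\mathfrak g=\R h\ltimes(\R q\oplus\fn)$, where $[h,q]=q$ and $h$ acts on $\fn$ by the labels. Consider the product of the linear Poisson manifold $\mathfrak g^*$ with $\Sigma\times\R^n$, where the latter has coordinates $(x,t,\theta)$ and nonzero brackets $\{\theta_i,x_j\}=\delta_{ij}$. Given $z\colon\Sigma\to\R^m$, the functions
\[
\sigma,\quad h,\quad q,\quad p_i=q\,\theta_i,\quad y_A=q^{\ell_A}\zeta_A(z(\sigma))
\]
are coordinates on the open set $\{q\neq0\}$. Write $\partial_{x_i}\zeta_A=\sum_B\Gamma_{iA}^B\zeta_B$ and $[\zeta_A,\zeta_B]=\sum_Cc_{AB}^C\zeta_C$. The nonzero brackets of the new coordinates are
\begin{equation}\label{eq:brackets}
\begin{gathered}
\{h,q\}=q,\qquad\{h,p_i\}=p_i,\qquad\{h,y_A\}=(\lambda_A+\ell_A)y_A,\qquad\{p_i,x_j\}=q\,\delta_{ij},\\
\{p_i,y_A\}=\sum_Bq^{1+\ell_A-\ell_B}\,\Gamma_{iA}^B\,y_B,\qquad
\{y_A,y_B\}=\sum_Cq^{\ell_A+\ell_B-\ell_C}\,c_{AB}^C\,y_C .
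\end{gathered}
\end{equation}

\begin{definition}
The bivector field $\pi^z$, in the coordinates $(\sigma,h,q,p,y)$ of $\Sigma\times\R^{d-n-l}$, is obtained from \eqref{eq:brackets} by deleting all terms with a negative power of $q$.
\end{definition}

\begin{lemma}\label{lem:poles}
If $z$ is horizontal, the coefficient of each deleted term is a polynomial multiple of some $F_j(z)$.
\end{lemma}

\begin{proof}
No negative power occurs in $\{p_i,y_A\}$ if $\partial_{x_i}$ takes sections of $U_c^0$ to sections of $U_c^1$ for every $c$. This holds on the frame, which is constant, and at $\bullet$ and $\diamond$ by horizontality. At the other vertices $U_c^1=U$.

The brackets between two arrows contain no negative power, since $N_{*a}$ has level $0$. The bracket of an arrow $c\to c'$ of level $\ell$ with $U_c$ contains none if $U_c^j\subset U_{c'}^{j+\ell}$ whenever $j+\ell\leq1$. This is clear for $c\to*$ and for $\bullet\to\diamond$, and it follows from \eqref{eq:H} for the arrows of level $1$. For $a\to b$, it reads $P_a(z)\subset G_b(z)$. By Proposition \ref{prop:staudt} (iii), this inclusion either holds identically or fails by the vector $(0,F_j(z)e_1)$.
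\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Part (i) holds because the bases are invertible over $\Z[z]$ and all the steps of the construction are explicit. If $F(z)=0$, nothing is deleted. The Jacobi identity then holds after inverting $q$, and hence it holds everywhere. The brackets \eqref{eq:brackets} are fibrewise linear if we regard $(\sigma,q)$ as base coordinates and $(h,p,y)$ as fibre coordinates.
\end{proof}

\begin{remark}
Suppose $l=0$ and $F(z)=0$. The sections $y_A$ span a bundle of ideals in the Lie algebroid just obtained, while $h$ and $p_i$ span a complementary subalgebroid, with anchors $q\partial_q$ and $q\partial_{x_i}$. Over $\{q\neq0\}$ the algebroid is transitive, so this splitting defines a flat IM connection \cite[\S5.3]{grad}, whose linear connection is $\nabla_{\partial_{x_i}}=q^{-1}[p_i,\cdot\,]$. Horizontality of $z$ is the condition that $\nabla$ has at most a simple pole along $\{q=0\}$.
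\end{remark}

\subsection{Weights}
Let $\fl$ be the space of linear functions on $\R^d$. Give $h$ and $\sigma$ weight $0$, give $q$ and $p_i$ weight $1$, and give $y_A$ weight $\lambda_A+\ell_A$. This defines a grading $\fl=\bigoplus_j\fl_j=\fl_0\oplus\fl_+$, and we regard $\fl_j^*$ as a subspace of $\fl^*=\R^d$.

From here on, $N_{ca}$ denotes the coordinate that belongs to an arrow $a\to c$, and $N_c$ the one that belongs to $c\to*$. The space $\fl_{\lambda_c+j}$, for $j=0,1,2$, is spanned by the coordinates of level $j$ that belong to $U_c$. In particular, $\fl_{\lambda_*}=U$. For $c\in\sP\cup\{\diamond\}$, the space $\fl_{\lambda_c}$ is spanned by a single coordinate $s_c$. An integer has at most one expansion in base $10$ with digits in $\{-1,0,1\}$, which gives the following facts.
\begin{enumerate}[label=(W.\arabic*),leftmargin=36pt]
\item\label{w1} The coordinate of each arrow spans its weight space.
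\item\label{w2} The weight of $N_c$, increased by one, is not a weight. Neither is $\lambda_a+1$, for $a$ in the frame.
\item\label{w3} No weight is congruent to $9$ modulo $10$.
\item\label{w4} For $a\in\sP$ and $c\in\sF\cup\{\diamond\}$, the number $\lambda_*-\lambda_c+\lambda_a$ is not a weight.
\end{enumerate}

\section{Solutions associated to Poisson structures}\label{sec:rigidity}

For a $C^2$ bivector field $\pi$ on an open subset of $\R^d$, a point $w$ and $\alpha,\beta\in\fl$, put
\[
\pi_w(\alpha,\beta)=\{\alpha,\beta\}(w)\in\R,\qquad\mu_w(\alpha,\beta)=\dd_w\{\alpha,\beta\}\in\fl .
\]
The 2-jet of $\pi$ at $w$ consists of $\pi_w$, $\mu_w$ and the derivatives $\partial_v\mu_w$ for $v\in\fl^*$. We drop $w$ from the notation when it is fixed.

Throughout this section, $u$ is any $C^{k+3}$ function near the origin, and $\pi^\circ$ is a $C^2$ bivector field near $0\in\R^d$ such that
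\begin{equation}\label{eq:reference}
\text{the coefficients of the 2-jet of $\pi^\circ-\pi^u$ at $0$ are quadratic forms in $t$.}
\end{equation}
The basic case is that the two 2-jets agree; the additional freedom is needed only for Theorem \ref{thm:first}. We denote the 2-jet of $\pi^\circ$ at $0$ by $\tau=(0,\mu^\circ,\partial\mu^\circ)$.

\begin{theorem}\label{thm:main}
There are a closed ball $B$ around $0\in\R^d$, a neighbourhood $\mathcal U$ of $\pi^\circ$ in $C^2(B)$, a neighbourhood $\Sigma$ of $0\in\R^{n+l}$, and a Nash map $\chi$ from a neighbourhood of $\mu^\circ$ to $\R^m$, with the following property. Every Poisson structure $\pi\in\mathcal U$ determines a solution $u_\pi$ of the system on $\Sigma$, such that:
\begin{enumerate}
\item In an open subset of $B$ containing $0$, the zeros of $\pi$ form a manifold $W$ of dimension $n+l+1$, and $w\mapsto\chi(\mu_w)$ maps $W$ onto $j^ku_\pi(\Sigma)$.
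\item If $\pi$ is of class $C^r$, then $j^ku_\pi$ is of class $C^{r-1}$. If $\pi$ is smooth, analytic or Nash, then so is $u_\pi$.
\item The value $u_\pi(0)$ depends continuously on $\pi$, and if $\pi=\pi^{u'}$, then $u_\pi=u'$.
\end{enumerate}
\end{theorem}

In particular, one may take for $\pi^\circ=\pi$ any Poisson structure with the same 2-jet at $0$ as $\pi^u$.

\subsection{The Jacobi identity and its derivatives}
We write $\pi^\sharp\alpha=\pi(\alpha,\cdot)\in\fl^*$ and $\ad_\alpha=\mu(\alpha,\cdot)$. An endomorphism $T$ of $\fl$ acts on skew-symmetric maps $\fl\times\fl\to\fl$ by
\[
(T\cdot\mu)(\beta,\gamma)=T\mu(\beta,\gamma)-\mu(T\beta,\gamma)-\mu(\beta,T\gamma).
\]

\begin{lemma}
Let $\pi$ be a $C^2$ Poisson structure, and let $\alpha,\beta,\gamma\in\fl$. At every point,
\begin{gather}
\cyc\pi(\alpha,\mu(\beta,\gamma))=0,\tag{J.0}\label{j0}\\
(\ad_\alpha\cdot\,\mu)(\beta,\gamma)+\cyc(\partial_{\pi^\sharp\alpha}\mu)(\beta,\gamma)=0.\tag{J.1}\label{j1}
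\end{gather}
At a zero of $\pi$, where we write $[\cdot,\cdot]$ for $\mu$, every $v\in\fl^*$ satisfies
\begin{equation}\tag{J.2}\label{j2}
\cyc\Big((\partial_v\mu)(\alpha,[\beta,\gamma])+[\alpha,(\partial_v\mu)(\beta,\gamma)]+(\partial_{v\circ\ad_\alpha}\mu)(\beta,\gamma)\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{j0} is the Jacobi identity for $\alpha,\beta,\gamma$. Its differential is \eqref{j1}, by the symmetry of second derivatives and because $\cyc\mu(\alpha,\mu(\beta,\gamma))=(\ad_\alpha\cdot\,\mu)(\beta,\gamma)$. Differentiating \eqref{j1} along $v$ at a zero gives \eqref{j2}, since $\partial_v(\pi^\sharp\alpha)=v\circ\ad_\alpha$. No third derivatives are needed here: the continuous function $\partial\mu$ is multiplied by $\pi^\sharp\alpha$, which is differentiable and vanishes at the point in question.
\end{proof}

\subsection{An invariant of the linear part}
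A bilinear map has \emph{degree} $j$ if it takes $\fl_i\times\fl_{i'}$ to $\fl_{i+i'+j}$, and likewise for endomorphisms. A bar denotes the component of degree zero. By \eqref{eq:brackets}, the map $\mu^\circ$ has degree zero, it takes values in $\fl_+$, and $\mu^\circ(h,\cdot)$ is multiplication by $j$ on $\fl_j$. Moreover, for $z_0=j^ku(0)$ and every vertex $c\neq*$,
\begin{equation}\label{eq:injective}
\mu^\circ(N_c,\cdot)\ \text{ maps $\fl_{\lambda_c}$ isomorphically onto }\ U_c^0(z_0)\subset U=\fl_{\lambda_*}.
\end{equation}

Let $\mu$ be any skew-symmetric map close to $\mu^\circ$. The points spanned by $\bar\mu(N_a,s_a)\in U$, for $a$ in the frame, are close to the frame. An automorphism of $U$ which carries them to the frame takes the span of $\bar\mu(N_\diamond,s_\diamond)$ to a point $[z]$, and we define
\[
\chi_0(\mu)=z .
\]
This rational function has three properties that we shall use.
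\begin{enumerate}[label=(I.\arabic*),leftmargin=36pt]
\item\label{i1} It depends only on the restriction of $\bar\mu$ to $\fl_+\times\fl_+$.
\item\label{i2} It is invariant under automorphisms of $\fl$ of degree zero, since $N_c$ and $s_c$ span their weight spaces. Hence $\dd_\mu\chi_0(T\cdot\bar\mu)=0$ whenever $T$ has degree zero.
\item\label{i3} For $v\in\fl_0^*$, the $\sigma$-component of $\dd_{\mu^\circ}\chi_0(\partial_v\mu^\circ)$ equals $v(\sigma)$.
\end{enumerate}
To see \ref{i3}, note that for $\pi^u$ we have $\chi_0(\mu_w)=j^ku(\sigma)$ at each point $w=(\sigma,h,0)$. The difference allowed in \eqref{eq:reference} changes $\partial_v\mu^\circ$ by a map with values in $\fl_0$, which is irrelevant by \ref{i1}.

The grading must now be adapted to $\mu$. Let $e_j(\mu)$ be the spectral projection of $\mu(h,\cdot)$ for the eigenvalues within distance $1/4$ of $j$, and put
\[
g_\mu=\sum_je_j(\mu^\circ)e_j(\mu),\qquad\chi(\mu)=\chi_0(g_\mu\mu),
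\]
where $(g\mu)(\beta,\gamma)=g\,\mu(g^{-1}\beta,g^{-1}\gamma)$. Both are Nash functions of $\mu$ near $\mu^\circ$. The automorphism $g_\mu$ equals the identity at $\mu=\mu^\circ$, it maps the spectral subspaces onto the spaces $\fl_j$, and it fixes $h$, because $\mu(h,h)=0$. Hence $(g_\mu\mu)(h,\cdot)$ has degree zero. We call the linear change of coordinates $g_\mu$ the \emph{normalization}. If $g_\mu\mu$ itself has degree zero, then
\begin{equation}\label{eq:dchi}
\dd_\mu\chi(\dot\mu)=\dd_{g_\mu\mu}\chi_0(g_\mu\dot\mu).
\end{equation}
Indeed, the variation of $g_\mu$ contributes a term $T\cdot(g_\mu\mu)$. Its component of degree zero is $\bar T\cdot(g_\mu\mu)$, so it drops out by \ref{i1} and \ref{i2}.

\subsection{Persistence of zeros}
\begin{proposition}\label{prop:zeros}
The following holds for all sufficiently small $\eta>0$. If the 2-jet of a $C^2$ Poisson structure $\pi$ at a point $w$ is within $\eta$ of $\tau$, and $\pi_w(h,\fl_+)=0$, then $\pi_w=0$. Moreover, the normalization of $\mu_w$ has degree zero.
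\end{proposition}

\begin{remark}
The stability criterion of \cite{stability} asks for the vanishing of the second cohomology of the isotropy Lie algebra, which here contains $\Lambda^2\fl_0^*\neq0$. The zeros persist for a different reason: the isotropy Lie algebra varies in all directions of $\fl_0^*$ but one, which leaves no room for a symplectic leaf of positive dimension.
\end{remark}

\begin{proof}
Put $\eps=|\pi_w|\leq\eta$. The constants in the estimates depend only on $\tau$, and all arguments are taken from the basis of coordinates. Equation \eqref{j0} with $\alpha=h$ reads
\[
\pi(\ad_h\beta,\gamma)+\pi(\beta,\ad_h\gamma)=\pi(h,\mu(\beta,\gamma)).
\]
Replacing $\mu$ with $\mu^\circ$ introduces an error $O(\eta\eps)$ and makes the right-hand side vanish. For $\beta\in\fl_i$ and $\gamma\in\fl_j$ we get $(i+j)\pi(\beta,\gamma)=O(\eta\eps)$, and therefore
\begin{equation}\label{eq:positive}
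\pi^\sharp\beta=O(\eta\eps)\qquad(\beta\in\fl_+).
\end{equation}
Now normalize. This changes the 2-jet by $O(\eta)$ and $\pi_w$ by $O(\eta\eps)$, so \eqref{eq:positive} remains valid.

Equation \eqref{j1} with $\alpha=h$ gives $\ad_h\cdot\,\mu=O(\eps)$. Since $\ad_h$ now has degree zero, its action preserves the space of maps of degree $j$, and on this space it is within $O(\eta)$ of multiplication by $j$. Thus
\begin{equation}\label{eq:graded}
\mu-\bar\mu=O(\eps).
\end{equation}

Next, apply \eqref{j1} with $\alpha\in\fl_0$ and $\beta,\gamma\in\fl_+$. Two terms of the cyclic sum are $O(\eta\eps)$ by \eqref{eq:positive}, so
\[
\ad_\alpha\cdot\,\mu+\partial_{\pi^\sharp\alpha}\mu=O(\eta\eps)\qquad\text{on }\fl_+\times\fl_+ .
\]
The component of degree zero of the first term is $\bar\mu(\alpha,\cdot)\cdot\bar\mu$, plus products of two components of $\mu$ of opposite nonzero degrees. By \eqref{eq:graded}, these products are $O(\eps^2)$. Applying $\dd_\mu\chi_0$ and using \ref{i1} and \ref{i2}, we obtain
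\[
\dd_\mu\chi_0\big(\partial_{\pi^\sharp\alpha}\mu\big)=O(\eta\eps).
\]
Up to an error of the same size, we may replace $(\mu,\partial\mu)$ with $(\mu^\circ,\partial\mu^\circ)$, and, by \eqref{eq:positive}, the vector $\pi^\sharp\alpha$ with its component in $\fl_0^*$. Then \ref{i3} yields
\[
\pi(\alpha,\sigma)=O(\eta\eps)\qquad(\alpha\in\fl_0).
\]
The space $\fl_0$ is spanned by $h$ and the components of $\sigma$, and $\pi(h,h)=0$. Together with \eqref{eq:positive}, this shows that $\eps=O(\eta\eps)$. Hence $\eps=0$ if $\eta$ is small enough, and the last assertion follows from \eqref{eq:graded}.
\end{proof}

\subsection{Variation of the isotropy Lie algebra}
\begin{proposition}\label{prop:equation}
In the situation of Proposition \ref{prop:zeros}, assume that $\eta$ is sufficiently small and that the coordinates are normalized, and put $z=\chi_0(\mu)$. Then $F(z)=0$, and the space of vectors $\xi\in\fl_0^*$ satisfying
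\[
\dd_\mu\chi_0(\partial_\xi\mu)\in\DD_z
\]
has dimension at least $n+1$.
\end{proposition}

\begin{proof}
The map $\mu=[\cdot,\cdot]$ makes $\fl$ a graded Lie algebra. For $c\neq*$, put
\[
Q_c=[N_c,\fl_{\lambda_c}]\subset\fl_{\lambda_*}.
\]
By \eqref{eq:injective}, $\dim Q_c=\dim U_c^0$. We identify $\fl_{\lambda_*}$ with $U$ in such a way that $Q_a=P_a$ on the frame. Then $Q_\diamond=[z]$, by the definition of $\chi_0$.

\emph{Step 1: the incidences.} Let $a\to c$ be an arrow of level $0$ with $c\neq*$. By \ref{w1}, $[N_c,N_{ca}]=\kappa N_a$ with $\kappa$ close to $1$, and by \ref{w4}, $[N_c,s_a]=0$. The Jacobi identity of $\fl$ gives
\[
\kappa[N_a,s_a]=[N_c,[N_{ca},s_a]]\in Q_c,
\]
so $Q_a\subset Q_c$. In particular, $Q_\bullet=Q_\diamond=[z]$. Proposition \ref{prop:staudt} (iv) now shows that $F(z)=0$ and that $Q_a=P_a(z)$ for all $a\in\sP$.

\emph{Step 2: the flat $H(z)$.} Let $\phi=\partial/\partial q\in\fl_1^*$, let $\nu$ be the component of degree $-1$ of $\partial_\phi\mu$, and put
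\[
H'=Q_\diamond+\nu(N_\diamond,\fl_{\lambda_\diamond+1})\subset\fl_{\lambda_*}.
\]
We claim that $H'=H(z)$. Since $\dim H'\leq1+\dim\fl_{\lambda_\diamond+1}=\dim H(z)$, by \eqref{eq:H} it suffices to show that $Q_a\subset H'$ for $a\in\sD$. Apply \eqref{j2} with $v=\phi$ to the triple $(N_\diamond,N_{\diamond a},s_a)$. All three elements have weight greater than $1$, so the vectors $\phi\circ\ad_\alpha$ vanish. The component in $\fl_{\lambda_*}$ reads
\begin{align*}
0={}&\nu(N_\diamond,[N_{\diamond a},s_a])+[N_\diamond,\nu(N_{\diamond a},s_a)]\\
&+\nu(N_{\diamond a},[s_a,N_\diamond])+[N_{\diamond a},\nu(s_a,N_\diamond)]\\
&+\nu(s_a,[N_\diamond,N_{\diamond a}])+[s_a,\nu(N_\diamond,N_{\diamond a})].
\end{align*}
The first line lies in $H'$, and the second vanishes by \ref{w4} and \ref{w3}. In the third line, $[N_\diamond,N_{\diamond a}]=0$ by \ref{w2}, while $\nu(N_\diamond,N_{\diamond a})=\kappa N_a$ by \ref{w1}. Here $\kappa$ is close to $1$, because $\{N_\diamond,N_{\diamond a}\}=qN_a$ in \eqref{eq:brackets}. Hence $[N_a,s_a]\in H'$, as claimed.

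\emph{Step 3: the tangency.} For $p\in\fl_1$, put $\xi_p=\phi\circ\ad_p\in\fl_0^*$. For the bracket $\mu^\circ$, we have $\xi_{p_i}=\partial_{x_i}$ and $\xi_q=-\partial_h$. Therefore the vectors $\xi_p$ form a space of dimension $n+1$. Fix $p$, let $T=\nu(p,\cdot)$, which has degree zero, and set
\[
\dot\mu=\overline{\partial_{\xi_p}\mu}+T\cdot\mu .
\]
By \ref{i1} and \ref{i2}, $\dd_\mu\chi_0(\partial_{\xi_p}\mu)=\dd_\mu\chi_0(\dot\mu)$.

Let $c$ be in the frame or equal to $\diamond$. Apply \eqref{j2} with $v=\phi$ to the triple $(p,N_c,s_c)$, and take the component in $\fl_{\lambda_*}$. Since $[p,N_c]=0$ by \ref{w2} and $\nu(N_c,s_c)=0$ by \ref{w3}, what remains is
\[
\overline{\partial_{\xi_p}\mu}(N_c,s_c)+T[N_c,s_c]-[TN_c,s_c]-[N_c,Ts_c]-\nu(N_c,[p,s_c])=0 .
\]
In other words,
\[
\dot\mu(N_c,s_c)=\nu(N_c,[p,s_c]).
\]
For $c$ in the frame, the right-hand side vanishes by \ref{w2}, so the variation $\dot\mu$ does not move the frame. For $c=\diamond$, it lies in $H'=H(z)$. Thus a vector spanning $[z]$ moves with velocity in $H(z)$, which means that $\dd_\mu\chi_0(\dot\mu)\in\DD_z$.
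\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a bivector field $\pi$ close to $\pi^\circ$, consider the $C^1$ map
\[
\Psi_\pi(w)=\big(\sigma(\chi(\mu_w)),\ h(w),\ \pi_w(h,\cdot)|_{\fl_+}\big)\in\R^{n+l}\times\R\times\fl_+^* .
\]
For $\pi=\pi^\circ$, it vanishes at $0$, and its differential there is invertible. Indeed, the differential of the last component has kernel $\fl_0^*$, and on this kernel the first two components have the identity as their differential, by \eqref{eq:dchi} and \ref{i3}. The map $\pi\mapsto\Psi_\pi$ is continuous from $C^2$ to $C^1$. By the inverse function theorem, we can choose $B$, $\mathcal U$ and an open box $\Sigma\times J\times C$ around the origin so that every $\pi\in\mathcal U$ has the following two properties:
\begin{itemize}
\item the 2-jet of $\pi$ at each point of $B$ is within $\eta$ of $\tau$;
\item $\Psi_\pi$ is injective on $B$ and maps an open neighbourhood of $0$ diffeomorphically onto the box, with an inverse that depends continuously on $\pi$.
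\end{itemize}

Let $\pi\in\mathcal U$ be Poisson, and put $W=\Psi_\pi^{-1}(\Sigma\times J\times0)$. By Proposition \ref{prop:zeros}, $W$ is the set of zeros of $\pi$ in that neighbourhood. For $w\in W$, the tangent space $T_wW$ annihilates the image of $\mu_w$. In the coordinates normalized at $w$, this image contains $\ad_h(\fl_+)=\fl_+$. Comparing dimensions, we see that $T_wW=\fl_0^*$ in these coordinates.

Use $\Psi_\pi$ to identify $W$ with $\Sigma\times J$. The map $Z(w)=\chi(\mu_w)$ then takes the form
\[
Z(x,t,h)=\big(x,t,(u_I(x,t,h))_{|I|\leq k}\big).
\]
By Proposition \ref{prop:equation} and \eqref{eq:dchi}, we have $F(Z)=0$, and at each point $\dd Z$ maps a space of dimension at least $n+1$ into $\DD$. Since $\dd t$ vanishes on $\DD$, this space must be the span of $\partial_h$ and the $\partial_{x_i}$. By \eqref{eq:cartan},
\[
\partial_hu_I=0,\qquad\partial_{x_i}u_I=u_{I+i}\qquad(|I|<k).
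\]
Hence $Z=j^ku_\pi$ for a function $u_\pi$ on $\Sigma$, and this function solves the system. This proves (i).

Part (ii) holds because $Z$ is obtained from $\pi$ by one differentiation, composition with Nash maps, and inversion. For (iii), we have $j^ku_\pi(0)=\chi(\mu_w)$ with $w=\Psi_\pi^{-1}(0)$, which is continuous in $\pi$. If $\pi=\pi^{u'}$, then $g_{\mu_w}$ is the identity and $\chi(\mu_w)=j^ku'(\sigma)$ at each point $w=(\sigma,h,0)$, so $u_\pi=u'$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{First-order jets along a hypersurface}
\begin{theorem}\label{thm:first}
Let $F(j^ku)=0$ be a polynomial system without parameters. There is a first-order jet along a hyperplane $S\subset\R^d$, given by polynomials with integer coefficients and computable from $F$, for which the following are equivalent.
\begin{enumerate}
\item The system has a smooth solution near $0\in\R^n$.
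\item The jet has a smooth realization near $0\in\R^d$.
\end{enumerate}
The equivalence also holds with ``analytic'' or ``Nash'' in place of ``smooth''.
\end{theorem}

\begin{proof}
Introduce one parameter $t$, choose an integer $e$ larger than the degrees of all the $F_j$, and consider the polynomial system
\[
\tilde F_j(x,t,u_I)=t^{2e}F_j(x,t^{-2}u_I).
\]
Each $\tilde F_j$ is divisible by $t^2$. Apply Theorem \ref{thm:model} to $\tilde F$, and let $\pi^0$ be the polynomial bivector field assigned to the zero function. It does not involve $\partial_t$, and by Lemma \ref{lem:poles} it differs by a multiple of $t^2$ from the Poisson structure \eqref{eq:brackets} on $\{q\neq0\}$. Hence $[\pi^0,\pi^0]$ is divisible by $t^2$, and $\pi^0$ defines a first-order jet along $S=\{t=0\}$.

If $u$ solves $F$ near the origin, then $t^2u$ solves $\tilde F$. The Poisson structure $\pi^{t^2u}$ agrees with $\pi^0$ modulo $t^2$, by Theorem \ref{thm:model} (i), so it is a realization.

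Conversely, any realization $\pi$ satisfies \eqref{eq:reference} with respect to the zero function. Theorem \ref{thm:main}, with $\pi^\circ=\pi$, gives a solution $u_\pi(x,t)$ of $\tilde F$ near the origin, in the same regularity class as $\pi$. For a fixed small $t\neq0$, the function $t^{-2}u_\pi(\cdot,t)$ solves $F$ near $x=0$.
\end{proof}

\begin{remark}
Here the bundle of ideals in \eqref{eq:ses} is a central line bundle. Writing $\pi^0\equiv\pi_0+t\pi_1$ modulo $t^2$, we obtain a polynomial Poisson structure $\pi_0$ on $S$ and a polynomial 2-cocycle $\pi_1$. Since $t$ is a Casimir function of $\pi^{t^2u}$, the two conditions are also equivalent to $\pi_1$ being tangent to a deformation of $\pi_0$ near the origin.
\end{remark}

\subsection{Formal, smooth and analytic realizations}
\subsubsection{Local case}
\begin{theorem}\label{thm:classes}
For each of the following statements, there is a 2-jet at the origin of some $\R^d$, with rational coefficients, that satisfies it.
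\begin{enumerate}
\item It extends to a formal Poisson structure, but to no Poisson structure of class $C^2$.
\item For a given $r\geq2$, it extends to a Poisson structure of class $C^r$, but to none of class $C^{r+3}$.
\item It extends to a smooth Poisson structure, but to no analytic one.
\item It extends to an analytic Poisson structure, but to no Nash one, and hence to no polynomial one.
\end{enumerate}
The same statements hold for Lie algebroids.
\end{theorem}

\begin{proof}
In each case we give a system with $k=1$ and $l=0$, and a solution $u$, and we take the 2-jet of $\pi^u$. Theorem \ref{thm:model} provides the extension, which is dual to a Lie algebroid. An extension of the excluded kind, whether or not it is fibrewise linear, would give a solution near the origin by Theorem \ref{thm:main}.

(i) Put $\zeta=x_1+ix_2$, and consider the real and imaginary parts of the equations
\[
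\partial_{x_1}u+i\,\partial_{x_2}u=0,\qquad\zeta^2\partial_{x_1}u=u-\zeta
\]
for a complex-valued function $u$. Their only formal solution is the divergent series $\sum_{j\geq1}(j-1)!\,\zeta^j$. A $C^1$ solution near the origin would be holomorphic, so there is none. Here Theorem \ref{thm:main} is applied to the truncation of this series in degree four.

(ii) The only solution of $u^3=x^{3r+7}$ is of class $C^{r+2}$, so $\pi^u$ is of class $C^r$. An extension of class $C^{r+3}$ would make $j^1u$ of class $C^{r+2}$, which it is not.

(iii) Euler's equation $x^2u'=u-x$ has the same divergent series as its only formal solution, so it has no analytic solution near $0$. A smooth solution on $\R$ is
\[
u(x)=\operatorname{Re}\int_0^{(1+i)\infty}e^{-s}\frac{x}{1-xs}\,\dd s .
\]
Indeed, $|1-xs|\geq1/\sqrt2$ on the ray of integration, so we may differentiate under the integral. The function $x/(1-xs)$ is annihilated by $x^2\partial_x-\partial_s$, and an integration by parts gives the equation.

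(iv) The solutions of $u_1'=u_1$, $u_1u_2=1$ are $(ce^x,c^{-1}e^{-x})$ with $c\neq0$, and none of them is algebraic. We take $c=1$.
\end{proof}

\subsubsection{Global case}
\begin{theorem}\label{thm:global}
Let $r\geq2$, and let $M$ be a real analytic manifold whose dimension is sufficiently large in terms of $r$.
\begin{enumerate}
\item There is a compactly supported smooth Poisson structure on $M$ which is not a $C^2$-limit of analytic Poisson structures.
\item There is a compactly supported Poisson structure of class $C^r$ on $M$ which is not a $C^2$-limit of smooth Poisson structures.
\item The space of smooth Poisson structures on $M$, with the $C^\infty$ topology, is not locally connected.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cutoff}, each solution $u$ of a system without parameters gives a compactly supported Poisson structure on $M$ that equals $\pi^u$ in a small analytic chart. By Theorem \ref{thm:main}, with $\pi^\circ=\pi^u$, every Poisson structure that is $C^2$-close to it yields a solution near the origin. Parts (i) and (ii) thus follow from the equations in parts (iii) and (ii) of the previous proof.

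For (iii), consider the following system for $u=(f,\omega)$:
\[
\partial_{x_1}\omega=\partial_{x_2}\omega=0,\qquad(1-x_1)(1-x_2)\big(\partial_{x_1}(x_1f)-\omega\,\partial_{x_2}(x_2f)\big)=1 .
\]
For a smooth solution near the origin, $\omega$ is constant, and the Taylor coefficient $f_{ab}$ of $x_1^{a-1}x_2^{b-1}$ satisfies $(a-\omega b)f_{ab}=1$ for all $a,b\geq1$. So $\omega$ is not a positive rational number.

On the other hand, for small $c>0$ the set
\[
\Omega=\{\omega\in[1,2]:|a-\omega b|\geq c\,b^{-2}\text{ for all integers }a,b\geq1\}
\]
has positive measure, since each $b$ removes a set of measure $O(c\,b^{-2})$. It therefore has a non-isolated point $\omega_0$. For $\omega\in\Omega$, the series with coefficients $f_{ab}=(a-\omega b)^{-1}$ def\/ines a solution $u^\omega$ on $(-1,1)^2$, which depends continuously on $\omega$ in the $C^\infty$ topology. We obtain a continuous family $\pi_\omega$, $\omega\in\Omega$, of Poisson structures on $M$, supported in a fixed compact set.

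By Theorem \ref{thm:main} (iii), the second component of $u_\pi(0)$ is a continuous function of $\pi$ on a neighbourhood of $\pi_{\omega_0}$, and it sends $\pi_\omega$ to $\omega$. On every sufficiently small neighbourhood of $\pi_{\omega_0}$, this function is non-constant and takes only irrational values. No such neighbourhood is connected.
\end{proof}

\subsection{Undecidability}
\begin{theorem}\label{thm:undecidable}
There is no algorithm which decides whether a given 2-jet of a bivector field at the origin, with rational coefficients, extends to a smooth Poisson structure. There is also none which decides whether a given polynomial first-order jet along a hyperplane, with integer coefficients, has a smooth realization near the origin. Both statements also hold in the analytic category, and the first also holds for Lie algebroids.
\end{theorem}

\begin{proof}
Following \cite{denef_lipshitz}, we associate to $R\in\Z[a_1,\dots,a_n]$ the equation
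\[
(1-x_1)\cdots(1-x_n)\,R(x_1\partial_{x_1},\dots,x_n\partial_{x_n})\,u=1 ,
\]
which we regard as a system of order $k=\max(1,\deg R)$. The Taylor coefficients $c_a$ of a smooth solution near the origin satisfy $R(a)c_a=1$, so $R$ has no zero in $\Z_{\geq0}^n$. Conversely, if $R$ has no such zero, then $|R(a)|\geq1$ for all $a$, and $\sum_ax^a/R(a)$ is an analytic solution. By Matiyasevich's theorem \cite{matiyasevich}, no algorithm decides whether an integer polynomial has a zero in the nonnegative integers. The claim about first-order jets now follows from Theorem \ref{thm:first}.

For 2-jets, first check whether $R(a)=0$ for some $|a|\leq k+3$. If not, put $u=\sum_{|a|\leq k+3}x^a/R(a)$ and compute the 2-jet of $\pi^u$ at $0$. If $R$ has no zero, the analytic solution gives an analytic Lie algebroid with this 2-jet, by Theorem \ref{thm:model}. If $R$ has a zero, no smooth Poisson structure has this 2-jet, by Theorem \ref{thm:main}.
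\end{proof}

\appendix
\section{Auxiliary construction}

The following two-step cut-off is of the kind used in \cite{compact}.

\begin{lemma}\label{lem:cutoff}
Let $l=0$, let $\Sigma$ be a neighbourhood of $0\in\R^n$, and let $M$ be a real analytic manifold of dimension $d$. Every solution $u$ on $\Sigma$ determines a Poisson structure on $M$, of the same differentiability class as $\pi^u$, which equals $\pi^u$ near the origin of a fixed analytic chart. It is supported in a fixed compact set, and it depends continuously on $u$.
\end{lemma}

\begin{proof}
Choose a smooth map $\varphi\colon\R^n/\Z^n\to\Sigma$ which is the identity near $0$. The map $z=j^ku\circ\varphi$ is horizontal and satisfies $F(z)=0$, so $\pi^z$ is Poisson. It equals $\pi^u$ near $0$. Its coefficients do not depend on $h$, so it descends to $\mathbb T^{n+1}\times\fl_+^*$.

The Poisson structure $\pi^z$ is invariant under the Hamiltonian vector field of $h$, which is the weighted Euler vector field of $\fl_+^*$. The flow of this vector field identifies the complement of $\mathbb T^{n+1}\times0$ with $\R\times L$, where $L$ is the product of $\mathbb T^{n+1}$ with a sphere. If $\rho$ denotes the coordinate on $\R$, then
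\[
\pi^z=\Lambda+\partial_\rho\wedge V
\]
for a bivector field $\Lambda$ and a vector field $V$ on $L$. The Jacobi identity says that $[\Lambda,\Lambda]=0$ and $[V,\Lambda]=0$.

Choose a smooth function $f$ with $f=1$ on $(-\infty,0]$ and $f=0$ on $[1,\infty)$, and replace $\pi^z$ with
\[
f(\rho-2)\,\Lambda+f(\rho)\,\partial_\rho\wedge V .
\]
For $\rho<2$, this is Poisson because $f(\rho)\partial_\rho$ and $V$ commute and preserve $\Lambda$. For $\rho>1$, it is Poisson because $\rho$ is a Casimir function of $\Lambda$. It agrees with $\pi^z$ near $\mathbb T^{n+1}\times0$, and it has compact support.

Finally, repeated use of $\mathbb T^1\times\R\cong\R^2\setminus0$ gives an analytic open embedding of $\mathbb T^{n+1}\times\fl_+^*$ into $\R^d$, and hence into $M$. We extend the Poisson structure by zero.
\end{proof}

\end{document}
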